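\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{DEFINITION}[section]
\newtheorem{Theo}[Def]{THEOREM}
\newtheorem{Prop}[Def]{PROPOSITION}
\newtheorem{Lem}[Def]{LEMMA}
\newtheorem{Rem}[Def]{REMARK}
\newtheorem*{Theo2}{THEOREM}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\Tr}{Tr}

\title[Locally constant Monge-Amp\`ere structures]{Locally constant
Monge-Amp\`ere structures in dimension 6: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banos proved that a normalized non-degenerate Monge-Amp\`ere structure
$(\Omega,\omega)$ on a $6$-manifold is locally constant exactly when
$\omega$ and its Hitchin dual $\hat\omega$ are closed and the associated
metric $q$ is flat. We obtain this theorem by taking the exterior derivative
of the identity $i_X\Omega\wedge\omega=i_Xq\wedge\hat\omega$ in a flat chart.
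One argument covers all signatures, and it does not pass through the
integrability of the almost complex or almost product structure.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic Monge-Amp\`ere equation for a function $f(x_1,\dots,x_n)$ is an
affine relation between the minors of the Hessian matrix of $f$, with
coefficients depending on $x$ and $df$. The model example is $\hess(f)=1$,
where $\hess(f)$ is the Hessian determinant. In Lychagin's theory (\cite{L})
such an equation is written
$$
(df)^*\omega=0,
$$
for an $n$-form $\omega$ on $(T^*\mathbb R^n,\Omega)$ with
$\Omega\wedge\omega=0$. One then asks when a symplectic change of variables
makes the coefficients constant.

For non-degenerate equations in two variables, Lychagin and Roubtsov found a
single condition: $\omega$, normalized by its pfaffian, must be closed (see
\cite{LRC}). In three variables the answer involves their metric $q_\omega$
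and three invariants of Hitchin (\cite{Hi}): a scalar $\lambda(\omega)$, an
endomorphism $K_\omega$ and a dual form $\hat\omega$. It is due to Banos
(\cite{B1}, see also \cite{B2}).

\begin{Theo2}[Banos]
Let $\omega$ be non-degenerate and normalized by $|\lambda(\omega)|=1$. The
equation $(df)^*\omega=0$ is locally symplectically equivalent to one of
\begin{equation}\label{models}
\begin{cases}
\hess(f)=\gamma,\\
\Delta f-\gamma\hess(f)=0,\\
\square f+\gamma\hess(f)=0,
\end{cases}
\qquad\gamma\neq0,
\end{equation}
if and only if $d\omega=d\hat\omega=0$ and $q_\omega$ is flat.
\end{Theo2}

Here $\square=\partial_1^2-\partial_2^2+\partial_3^2$. The proof in \cite{B1}
distinguishes three cases. It integrates $K_\omega$, using the Frobenius or
Newlander-Nirenberg theorem, constructs a potential for the metric, and
solves the zero curvature equations for this potential.

The standard theory of special holonomy gives a shorter route, which is the
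closest to ours. Closedness forces the Nijenhuis tensor of $K_\omega$ to
vanish (\cite{Hi}, \cite{F}). The formula expressing $\nabla K_\omega$ through
this tensor and $d\Omega$ (\cite[Ch.~IX, \S4]{KN}), or its product analogue,
then gives $\nabla K_\omega=0$. One deduces $\nabla\omega=0$, and concludes by
flatness. In the definite case one can instead decompose the intrinsic torsion
into $SU(3)$-modules, as Chiossi and Salamon do (\cite{CS}).

Our proof needs no Nijenhuis tensor, no formula for $\nabla K_\omega$ and no
representation theory. We start in a chart where $q=q_\omega$ is constant, and
apply $d$ to the algebraic identity
$$
i_X\Omega\wedge\omega=i_Xq\wedge\hat\omega
$$
for a constant vector $X$. The result is $\partial_X\Omega\wedge\omega=0$. So
$\partial_X\Omega$ satisfies the same equation as $\Omega$, and the lemma
which makes $\Omega(K_\omega\cdot,\cdot)$ symmetric also makes
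$\partial_X\Omega(K_\omega\cdot,\cdot)$ symmetric. But this form is skew,
because $q$ is constant. Hence $\Omega$ is constant, and the constancy of
$\omega$ follows in a few lines.

The ingredients are known. The displayed identity is standard for
$SU(3)$-structures. The case $\sigma=\Omega$ of Lemma \ref{sym} is in
\cite{B1} and \cite{F}, where it is checked on normal forms or on an open set
of forms. Contraction identities of this kind are combined with Cartan's
formula by Podest\`a and Raffero to study automorphisms (\cite{PR}), and by
Fei to compute the Nijenhuis tensor (\cite{F}). The skewness argument and the
last step are familiar from K\"ahler geometry. Our contribution is the direct
passage to $\partial_X\Omega\wedge\omega=0$ and the second use of the symmetry
lemma, which we have not found in the literature.

Section 2 fixes the vocabulary, Section 3 contains the linear algebra, and
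Section 4 proves the theorem. Apart from elementary differential geometry, we
quote only Hitchin's decomposition of a $3$-form, which is needed to define
$\hat\omega$. The existence of flat charts is proved in the appendix.

\section{Effective forms and Monge-Amp\`ere structures}

We follow the terminology of \cite{L} and \cite{B1}. All objects are smooth.

\begin{Def}
A $3$-form $\omega$ on a symplectic $6$-manifold $(N,\Omega)$ is effective if
$\Omega\wedge\omega=0$. The pair $(\Omega,\omega)$ is then called a
Monge-Amp\`ere structure. It is locally constant if every point has a Darboux
chart in which $\omega$ has constant coefficients.
\end{Def}

A Darboux chart $(x,y)$, with $\Omega=\sum dx_j\wedge dy_j$, yields an
equation $\Delta_\omega=0$: we require that $\omega$ vanish on the graph
$y=\partial f/\partial x$. As usual, two such equations are called
symplectically equivalent if a local symplectomorphism carries one effective
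form to a nowhere vanishing multiple of the other.

Each equation in \eqref{models} comes from a constant linear combination of
monomials containing exactly one of $dx_j,dy_j$ for every $j$. Such a
combination is effective.

\section{Geometry of effective $3$-forms in dimension $6$}

\subsection{$3$-forms under $SL(6,\mathbb R)$}

Let $V$ be a real $6$-dimensional vector space with a volume form $\theta$.
For $\omega\in\Lambda^3(V^*)$, define $K=K_\omega$ and
$\lambda=\lambda(\omega)$ by
\begin{equation}\label{defK}
i_{KX}\theta=i_X\omega\wedge\omega,\qquad \lambda=\tfrac16\Tr K^2 .
\end{equation}
We call $\omega$ non-degenerate if $\lambda\neq0$, and normalized if
$\lambda=\pm1$. Since $\lambda$ is quartic, any non-degenerate $\omega_0$ has
the normalized multiple $|\lambda(\omega_0)|^{-1/4}\omega_0$.

\begin{Prop}[Hitchin, {\cite[Propositions 1 and 2]{Hi}}]
If $\lambda\neq0$, then $\omega=\alpha+\beta$, where
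$$
\alpha=\xi_1\wedge\xi_2\wedge\xi_3,\qquad
\beta=\eta_1\wedge\eta_2\wedge\eta_3,
$$
and the $\xi_j,\eta_j$ form a basis of $V^*\otimes\mathbb C$. The forms
$\alpha,\beta$ are unique up to order. They are real if $\lambda>0$ and
complex conjugate if $\lambda<0$.
\end{Prop}

Write $\alpha\wedge\beta=\mu\theta$. For $X\in\ker\beta$ we have
$i_X\omega\wedge\omega=i_X\alpha\wedge\beta=\mu\,i_X\theta$, and exchanging
$\alpha$ and $\beta$ changes the sign of $\mu$. Thus
\begin{equation}\label{eigen}
K=\mu\ \text{ on }\ker\beta,\qquad K=-\mu\ \text{ on }\ker\alpha,\qquad
K^2=\mu^2=\lambda .
\end{equation}
For normalized $\omega$ we order $\alpha,\beta$ so that $\mu=1$ or $\mu=i$.
The dual form is
$$
\hat\omega=\mu^{-1}(\alpha-\beta).
$$
Other conventions change only the signs of $K$ and $\hat\omega$. By
\eqref{eigen}, $\hat\omega=\lambda\,\omega(K\cdot,\cdot,\cdot)$, so
$\hat\omega$, $\alpha$ and $\beta$ depend smoothly on $\omega$.

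The next lemma will be used twice.

\begin{Lem}\label{sym}
If a $2$-form $\sigma$ satisfies $\sigma\wedge\omega=0$, then
$$
\sigma(KX,Y)\,\theta=i_X\omega\wedge i_Y\omega\wedge\sigma .
$$
In particular $\sigma(K\cdot,\cdot)$ is symmetric.
\end{Lem}

\begin{proof}
Contracting $\sigma\wedge\omega=0$ gives
$i_Y\sigma\wedge\omega=-i_Y\omega\wedge\sigma$. Hence, by \eqref{defK},
$$
\sigma(KX,Y)\,\theta=-i_Y\sigma\wedge i_{KX}\theta
=-i_X\omega\wedge i_Y\sigma\wedge\omega
=i_X\omega\wedge i_Y\omega\wedge\sigma .\qedhere
$$
\end{proof}

\subsection{Effective $3$-forms under $Sp(6)$}

Now let $\Omega$ be a symplectic form on $V$, let $\theta=-\Omega^3/6$, and
let $\omega$ be effective and normalized. Put
$$
q(X,Y)=q_\omega(X,Y)=\Omega(KX,Y).
$$
This form is symmetric by Lemma \ref{sym}, and non-degenerate because $K$ is
invertible. From $K^2=\lambda=\pm1$ we get
\begin{equation}\label{compat}
\Omega(Y,Z)=\lambda\,q(KY,Z),\qquad q(KY,KY)=-\lambda\,q(Y,Y).
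\end{equation}

\begin{Rem}
The Lychagin-Roubtsov invariant used in \cite{B1} is the quadratic form
$-\frac14\bot^2(i_X\omega\wedge i_X\omega)$, where $\bot$ is contraction with
the bivector dual to $\Omega$, so that $\bot\Omega=3$. On the monomials of a
symplectic basis one sees that $\tau\wedge\Omega=-\frac12(\bot^2\tau)\theta$
for every $4$-form $\tau$. By Lemma \ref{sym} their invariant is therefore
$\frac12q(X,X)$. The constant factor does not affect flatness.
\end{Rem}

\begin{Lem}\label{key}
For all $X\in V$,\quad $i_X\Omega\wedge\omega=i_Xq\wedge\hat\omega$.
\end{Lem}

\begin{proof}
By \eqref{eigen}, $\xi_j\circ K=\mu\xi_j$ and $\eta_j\circ K=-\mu\eta_j$. As
$\xi_j\wedge\alpha=\eta_j\wedge\beta=0$, the identity
$$
\xi\wedge\omega=-(\xi\circ K)\wedge\hat\omega
$$
holds for $\xi=\xi_j$ and $\xi=\eta_j$, hence for all $1$-forms $\xi$. Take
$\xi=i_X\Omega$. Then $-\xi(KY)=\Omega(KY,X)=q(X,Y)$, that is,
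$-\xi\circ K=i_Xq$.
\end{proof}

The following normal forms are known (\cite{LRC}, \cite{B3}). They serve only
to name the constant coefficient equations.

\begin{Prop}\label{normal}
In suitable linear Darboux coordinates on $V$, the equation $\Delta_\omega=0$
is one of \eqref{models} with $\gamma=1$.
\end{Prop}

\begin{proof}
Let $\lambda=1$. On each eigenspace of $K$ the form $q=\pm\Omega$ is both
symmetric and skew, so $\ker\alpha$ and $\ker\beta$ are transverse lagrangian
subspaces. Choose Darboux coordinates with $\ker\beta=\{x=0\}$ and
$\ker\alpha=\{y=0\}$. After a rescaling $(x_1,y_1)\mapsto(x_1/a,ay_1)$ we have
$\alpha=dy_1\wedge dy_2\wedge dy_3$. Then $\alpha\wedge\beta=\theta$ gives
$\beta=-dx_1\wedge dx_2\wedge dx_3$, and the equation is $\hess(f)=1$.

Let $\lambda=-1$. By \eqref{compat}, $q$ is hermitian for the complex
structure $K$. So $V$ has a $q$-orthogonal basis $(e_j,Ke_j)_{j=1,2,3}$ with
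$q(e_j,e_j)=-\varepsilon_j=\pm1$. The basis $(e_j,\varepsilon_jKe_j)$ is
symplectic; let $(x,y)$ be its coordinates. The functions
$z_j=x_j+i\varepsilon_jy_j$ satisfy $z_j\circ K=iz_j$, so
$\alpha=c\,dz_1\wedge dz_2\wedge dz_3$. Rotating $e_1$ in the plane
$\langle e_1,Ke_1\rangle$, we make $c$ imaginary. Then $\omega$ is a real
multiple of $\mathrm{Im}(dz_1\wedge dz_2\wedge dz_3)$, and the equation is
$$
\sum_j\varepsilon_j\,\partial_j^2f-\varepsilon_1\varepsilon_2\varepsilon_3\hess(f)=0 .
$$
Reversing all three signs does not change it. Up to the order of the
variables, we may thus take $\varepsilon=(1,1,1)$ or $(1,-1,1)$.
\end{proof}

\section{Locally constant non-degenerate Monge-Amp\`ere structures}

\begin{Theo}\label{theo}
Let $(\Omega,\omega_0)$ be a Monge-Amp\`ere structure on a $6$-manifold with
$\lambda(\omega_0)$ nowhere zero, and let
$\omega=|\lambda(\omega_0)|^{-1/4}\omega_0$. The following are equivalent:
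\begin{enumerate}
\item $d\omega=d\hat\omega=0$ and $q_\omega$ has zero curvature;
\item $(\Omega,\omega)$ is locally constant;
\item near every point, $\Delta_{\omega_0}=0$ is symplectically equivalent to
one of the equations \eqref{models}.
\end{enumerate}
\end{Theo}

\begin{proof}
$(1)\Rightarrow(2)$. Take a connected chart in which $q=q_\omega$ has constant
coefficients (Lemma \ref{flat}). We show that $\Omega$ and $\omega$ are
constant in this same chart. Let $X,Y$ be constant vector fields, and let a
dot denote the derivative $\partial_X$ of the coefficients of a tensor.

\medskip
\emph{Step 1: $\dot\Omega(K\cdot,\cdot)$ is symmetric.} The forms $\omega$,
$\hat\omega$ and $i_Xq$ are closed, and $d(i_X\Omega)=\dot\Omega$ by Cartan's
formula. Applying $d$ to the identity of Lemma \ref{key} therefore gives
$$
\dot\Omega\wedge\omega=0 ,
$$
and we use Lemma \ref{sym} with $\sigma=\dot\Omega$.

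\medskip
\emph{Step 2: $\Omega$ is constant.} Since $q$ is constant, the first identity
in \eqref{compat} gives $\dot\Omega=\lambda\,q(\dot K\cdot,\cdot)$, and the
second shows that $q(KY,KY)$ is constant. Hence
$$
\dot\Omega(Y,KY)=\lambda\,q(\dot KY,KY)
=\tfrac{\lambda}{2}\,\partial_X\big(q(KY,KY)\big)=0 .
$$
So the symmetric form $\dot\Omega(K\cdot,\cdot)$ vanishes on the diagonal, and
is zero. As $K$ is invertible, $\dot\Omega=0$.

\medskip
\emph{Step 3: $\omega$ is constant.} Now $\theta$ and $K$ are constant, and so
are the eigenspaces $\ker\alpha$ and $\ker\beta$. A decomposable form is
determined by its kernel up to a factor, and $\alpha\wedge\beta=\mu\theta$.
Hence
$$
\alpha=h\,\alpha_0,\qquad\beta=h^{-1}\beta_0,
$$
where $\alpha_0,\beta_0$ are the values at one point and $h$ is a nowhere zero
complex function. The forms $\alpha$ and $\beta$ are constant combinations of
$\omega$ and $\hat\omega$, so they are closed:
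$$
dh\wedge\alpha_0=0,\qquad dh\wedge\beta_0=0 .
$$
Thus $dh$ lies both in the span of the factors of $\alpha_0$ and in the span
of those of $\beta_0$. Therefore $dh=0$, and $\omega$ is constant. A linear
change of coordinates now makes the chart a Darboux chart.

\medskip
$(2)\Rightarrow(3)$ is Proposition \ref{normal}.

\medskip
$(3)\Rightarrow(1)$. In some connected Darboux chart, $\omega_0=g\,\omega_c$
with $\omega_c$ constant and $g$ nowhere zero. Since
$\lambda(\omega_0)=g^4\lambda(\omega_c)$, the form
$\omega=\pm|\lambda(\omega_c)|^{-1/4}\omega_c$ is constant. Then $\hat\omega$
and $q_\omega$ are constant too, which gives (1).
\end{proof}

\begin{Rem}
Without flatness, the same argument recovers the known fact that
$d\omega=d\hat\omega=0$ makes the structure parallel for the Levi-Civita
connection of $q$. Steps 1 and 2 involve only first derivatives at one point,
so in normal coordinates they give $\nabla\Omega=0$ and $\nabla K=0$. Then
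$\nabla\alpha=a\otimes\alpha$ and $\nabla\beta=-a\otimes\beta$ for a complex
$1$-form $a$. Closedness gives $a\wedge\alpha=a\wedge\beta=0$, so $a=0$ as in
Step 3.
\end{Rem}

\section{Appendix}

We recall the classical theorem of Riemann, with its usual proof.

\begin{Lem}\label{flat}
A pseudo-riemannian metric with zero curvature has constant coefficients in
some chart around each point.
\end{Lem}

\begin{proof}
Take coordinates $t_1,\dots,t_m$ on a cube centred at the point. The covariant
derivatives $\nabla_j$ along $\partial/\partial t_j$ commute, since the
curvature vanishes. Let $C_k=\{t_{k+1}=\dots=t_m=0\}$. Given a covector $\xi$
at the origin $C_0$, extend it successively from $C_{k-1}$ to $C_k$ by
parallel transport along the $t_k$-lines.

By induction on $k$, we have $\nabla_j\xi=0$ on $C_k$ for $j\le k$. For $j=k$
this is the construction. For $j<k$, the form $\nabla_j\xi$ vanishes on
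$C_{k-1}$ and satisfies $\nabla_k\nabla_j\xi=\nabla_j\nabla_k\xi=0$ on $C_k$.

So $\xi$ is parallel. It is then closed, because $\nabla$ has no torsion, and
hence exact. Starting from a basis of covectors, we obtain local coordinates
whose differentials are parallel and therefore have constant scalar products.
\end{proof}

\end{document}
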